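\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\X{{\cal X}}
\def\E{{\cal E}}
\def\Z{{\mathbb Z}}
\def\Var{\mbox{\rm Var}}
\def\Cov{\mbox{\rm Cov}}
\def\tr{\mbox{\rm tr}}
\def\Re{\mbox{\rm Re}\,}

\begin{document}

\begin{center}
{\LARGE\bf How Much Better are Non-reversible Chains?\\[6pt]
Sharp Limits on Improving Asymptotic Variance Locally}\\[16pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent \textbf{Abstract.} Neal (2004) proved that making a reversible Markov chain avoid backtracking cannot increase the asymptotic variance of an MCMC estimator. I determine how large the gain is, and how large it could be made. With the update that Neal proposed, the asymptotic variance of every function is multiplied by at most $1-2p$, where $p$ is the smallest non-zero transition probability. This follows from a formula for the worst-case performance of updates that remember one previous state. The formula also shows that this factor is optimal for such updates, and that one of Neal's two hypotheses is unnecessary. I then consider local samplers with any finite amount of memory. The best factor that these can guarantee, up to an additive term that does not grow with the size of the problem, is a number $\kappa^*$ given by effective resistances on the universal covering tree of the chain. An explicit sampler comes arbitrarily close to $\kappa^*$, no local sampler does better, and the additive term cannot be omitted. For the random walk on a $d$-regular graph, both factors equal $1-2/d$, so that a longer memory gains nothing in the worst case.

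\section{Introduction}\label{sec-intro}

A reversible Markov chain often wastes a transition by undoing the one before it. Neal (2004) showed that this can be discouraged without disturbing the invariant distribution, and that the resulting non-reversible chain gives Markov chain Monte Carlo (MCMC) estimates whose asymptotic variance is no larger than before. His theorem does not say how much is gained. He also raised the possibility of avoiding several past states, or the whole vicinity of the previous state.

In this paper, I first give a sharp form of Neal's theorem. To each way of updating the previous state I attach a constant, computed from that update alone, which bounds the ratio of the new asymptotic variance to the old. For irreducible, aperiodic updates, the bound is exactly the worst case. For the update of Liu (1996), which Neal used, the constant is $1-2p$, where $p$ is the smallest non-zero transition probability, and no update has a smaller constant. The updates need not satisfy detailed balance.

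I then ask what can be achieved with more memory, by any sampler that works without a global map of the state space. The answer is a factor $\kappa^*$ that can be computed by a simple recursion. It is approached by a chain that separates the moves that make progress from the moves that are needed only to visit states with the right frequencies. A matching lower bound holds for every local sampler, however much finite memory it has. This result concerns the leading term in the asymptotic variance, which is what matters for slowly mixing chains, and I show that it becomes false if lower-order terms are not allowed.

The closest earlier work is that of Andrieu and Livingstone (2021), which is related to a comparison theorem of Maire, Douc, and Olsson (2014). They extend Neal's theorem to general state spaces, for reversible updates with ordered Dirichlet forms. A quantitative remark in the arXiv version of their paper would give the factor $1-p$ for Liu's update, apart from an additive term. On regular graphs, the factor $1-2/d$ can be derived from the spectral analysis of Alon, Benjamini, Lubetzky, and Sodin (2007). Diaconis and Miclo (2013) study the spectra of chains like Neal's, Lee, Xu, and Eun (2012) adapt his construction so that rejections do not erase its memory, and Gagnon and Maire (2024) bound how much can be lost with another type of lifted chain.

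Limits on lifting have been found by Chen, Lov\'asz, and Pak (1999) and by Apers, Sarlette, and Ticozzi (2021), and Eberle and L\"orler (2026) and Dubail (2026) give recent bounds on the convergence of lifted chains. These results concern mixing and relaxation times, and are mostly up to constant factors. The self-repellent walks of Doshi, Hu, and Eun (2023) reduce asymptotic variance by any desired factor, but keep a count of visits to every state, and so fall outside the class considered here.

\section{Preliminaries}\label{sec-prelim}

Throughout, $T(x,y)$ will be the transition probabilities of an irreducible chain on a finite set $\X$ with at least two states, which is reversible with respect to $\pi$. I write
\[
 c(x,y)\ =\ \pi(x)T(x,y)\ =\ c(y,x).
\]
Distinct states with $c(x,y)>0$ are neighbours, written $x\sim y$. The graph of the chain has an edge for each pair of neighbours, with conductance $c(x,y)$. Self transitions are allowed, but are not counted as edges.

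The function whose expectation is being estimated is $f$. We can suppose that its mean under $\pi$ is zero, and write $\sigma^2$ for its variance. The asymptotic variance using the original chain is
\[
 V\ =\ \lim_{n\to\infty}\, n\,\Var\Big(\frac1n\sum_{t=1}^n f(X_t)\Big),
\]
and $V'$ is the same limit for whichever modified chain is under discussion. All chains are started in equilibrium.

Consider any stationary finite chain $Z_t$, with transition operator $P$, and a function $F$ with mean zero. If $0\le\lambda<1$ and $g-\lambda Pg=F$, then
\begin{equation}
 \sum_{t=-\infty}^{\infty}\lambda^{|t|}\,\Cov(F(Z_0),F(Z_t))
 \ =\ 2\langle g,F\rangle-\|F\|^2\ =\ \|g\|^2-\|\lambda Pg\|^2,
\label{eq-var}
\end{equation}
with inner products taken in equilibrium. As $\lambda\uparrow1$, this tends to the asymptotic variance of $F$. The limit is finite exactly when $g-Pg=F$ has a solution, and is then given by either of the last two expressions with $\lambda=1$.

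I will use two facts about finite connected electrical networks (see Lyons and Peres 2016). Rayleigh's principle says that shorting vertices together cannot increase an effective resistance. Foster's theorem says that the sum over edges of the conductance times the effective resistance between the two ends is one less than the number of vertices.

\section{Neal's theorem on avoiding backtracking, and its sharp form}\label{sec-neal}

For each $x$, let $U_x$ be a transition matrix on $\{y:T(x,y)>0\}$ that leaves the distribution $T(x,\cdot)$ invariant. I call $U_x$ the \emph{update} at $x$. The modified chain, having just moved from $y$ to $x$, next moves to $z$ with probability $U_x(y,z)$. This defines a Markov chain on pairs of states that leaves $c$ invariant. Choosing $U_x(y,z)=T(x,z)$ gives back the original chain. Liu's update is
\begin{equation}
 U_x(y,z)\ =\ \frac{T(x,z)}{\max\,[\,1-T(x,y),\ 1-T(x,z)\,]},\qquad z\ne y,
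\label{eq-liu}
\end{equation}
with the remaining probability given to $z=y$. The chain on pairs need not be irreducible. (With Liu's update, the random walk on a cycle never changes direction.) None of the results in this section requires it to be.

Neal's main result, which he proved by analogy with the theorem of Peskun (1973), is as follows.

\medskip
{\em\noindent\textbf{Theorem 1 (Neal 2004):} Suppose that every $U_x$ satisfies detailed balance with respect to $T(x,\cdot)$, and that $U_x(y,z)\ge T(x,z)$ whenever $z\ne y$. Then $V'\le V$ for every $f$.}
\medskip

To sharpen this, consider a transition matrix $U$ with a given invariant distribution, and take means and norms under that distribution. Let $\kappa(U)$ be the smallest $\kappa\ge0$ for which
\begin{equation}
 \|u+Uu\|^2\ \le\ \kappa\,\big(\|u\|^2-\|Uu\|^2\big)\qquad\mbox{for all $u$ with mean zero,}
\label{eq-kappa}
\end{equation}
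or infinity if there is none. If $U$ is irreducible and reversible, with second largest eigenvalue $\lambda_2$, this is $(1+\lambda_2)/(1-\lambda_2)$.

\medskip
{\em\noindent\textbf{Theorem 2:} The following hold without any assumption of detailed balance for the updates.
\begin{enumerate}
\item[(a)] If $\kappa(U_x)\le\kappa<\infty$ for all $x$, then $V'\le\kappa V$ for every $f$.
\item[(b)] If $0\le\eta\le1$, and $U_x(y,z)\ge(1+\eta)\,T(x,z)$ whenever $z\ne y$, then $\kappa(U_x)\le(1-\eta)/(1+\eta)$.
\item[(c)] Suppose $T(x,\cdot)$ has at least two non-zero entries, the smallest being $p_x$. Then every update has $\kappa(U_x)\ge1-2p_x$, and Liu's update attains equality.
\item[(d)] Let $U$ be irreducible and aperiodic on $\{1,\ldots,d\}$, where $d\ge2$, with invariant distribution $(p_1,\ldots,p_d)$. Consider the reversible chains in which every state has $d$ successors, with these probabilities, and uses the update $U$. The supremum of $V'/V$, over these chains and all $f$ with $V>0$, is $\kappa(U)$.
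\end{enumerate}}

In particular, if $p$ is the smallest non-zero entry of $T$, Liu's update gives
\begin{equation}
 V'\ \le\ (1-2p)\,V\qquad\mbox{for every $f$.}
\label{eq-main}
\end{equation}
Taking $\eta=0$ in (b) shows that Theorem~1 remains true when detailed balance for $U_x$ is weakened to invariance. For reversible updates, the lower bound in (c) is the eigenvalue bound of Frigessi, Hwang, and Younes (1992).

Parts (a) and (d) also give a necessary and sufficient condition for an irreducible, aperiodic update never to do harm. The condition is $\kappa(U)\le1$, which says that $\|u+2Uu\|\le\|u\|$ for all $u$ with mean zero. Avoiding the vicinity of the previous state can violate it. Suppose that six equally likely moves are arranged in a ring, and that we forbid the way back and the two moves beside it, choosing uniformly from the other three. This update has second largest eigenvalue $1/3$, so $\kappa(U)=2$, and there are chains for which it nearly doubles the asymptotic variance.

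\section{Constructing the best local sampler}\label{sec-const}

To discuss longer memories, we need to say which methods are allowed. A \emph{sampler} for $T$ is an irreducible Markov chain $Z_t$ on a finite set, each of whose states has a position $X_t\in\X$, such that in equilibrium $(X_t,X_{t+1})$ has the distribution $c$. This is a lift in the sense of Chen, Lov\'asz, and Pak (1999). Some samplers are very good for uninteresting reasons. For the simple random walk on a graph, following a closed tour that uses each edge once in each direction gives $V'=0$, but one must know the whole graph to find the tour.

As is usual in distributed computing (Angluin 1980), I express the lack of such knowledge using covers. A \emph{cover} of $T$ is an irreducible chain on a finite set, with a map onto $\X$ that takes the neighbours of each state one-to-one onto the neighbours of its image, and preserves the probabilities of moving to them. Every state of $\X$ then has the same number, $N$, of preimages, and the cover is reversible with respect to $\pi/N$. The chain $T$ is a cover of itself.

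A sampler for $T$ can be run on any cover. When $X_t$ moves to a neighbour, the position in the cover moves to the corresponding neighbour, and otherwise it stays put. This gives a chain with $N$ states for each state of $Z_t$, and these $N$ states are equally likely in equilibrium. I call the sampler \emph{local} if this chain is irreducible for every cover, so that it is a sampler for each of them.

This definition takes in rules of bounded range. Suppose a rule looks at the last $k$ states, at a finite internal variable, and at the transition probabilities within distance $k$, and that it treats isomorphic neighbourhoods alike. On a cover with no short cycles, it behaves just as it does on all further covers. If it is a valid sampler on all of these, it is therefore a local sampler for that cover. The constant to be defined next is the same for $T$ and its covers, so the lower bound below applies to any such rule.

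For neighbours $x\sim y$, define numbers in $[0,\infty]$ by $a_0(x,y)=0$ and
\begin{equation}
 a_{k+1}(x,y)\ =\ T(x,y)\ \Big/\!\!\sum_{z\sim x,\ z\ne y}\frac{T(x,z)}{1+a_k(z,x)}.
\label{eq-rec}
\end{equation}
These increase with $k$, to a limit $a_\infty$ that is a fixed point of the recursion. Let
\begin{equation}
 \theta_k(x,y)\ =\ \frac1{1+a_k(x,y)+a_k(y,x)},\qquad\quad
 \kappa^*\ =\ \max_{x\sim y}\ \theta_\infty(x,y).
\label{eq-theta}
\end{equation}
By the series and parallel laws, $a_k(x,y)/c(x,y)$ is the effective resistance from $x$ to depth $k$ in the tree of non-backtracking paths that do not begin with a move to $y$. Hence $1-\theta_\infty$ is the conductance of an edge times the effective resistance across it in the universal covering tree, wired at infinity.

\medskip
{\em\noindent\textbf{Theorem 3:} For a local sampler for $T$, and constants $\kappa\ge0$ and $C$, consider the guarantee
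\begin{equation}
 V'\ \le\ \kappa V+C\sigma^2\qquad\mbox{for every cover of $T$ and every function on it.}
\label{eq-guar}
\end{equation}
\begin{enumerate}
\item[(a)] If $\kappa>\kappa^*$, the sampler constructed below satisfies (\ref{eq-guar}) for some $C$.
\item[(b)] If $\kappa<\kappa^*$, no local sampler satisfies (\ref{eq-guar}) for any $C$.
\item[(c)] For every $\kappa<1$, there is a chain $T$ with $\kappa^*=1/3$ for which no local sampler satisfies (\ref{eq-guar}) with $C=0$.
\end{enumerate}}

The construction starts from finite numbers $a(x,y)\ge0$ such that
\begin{equation}
 a(x,y)\sum_{z\sim x,\ z\ne y}\frac{T(x,z)}{1+a(z,x)}\ <\ T(x,y)\qquad\mbox{for all $x\sim y$.}
\label{eq-adm}
\end{equation}
To get such numbers, run (\ref{eq-rec}) for $k$ steps with a constant $\delta>0$ added to the sum. The iterates are then finite and still increasing, which gives (\ref{eq-adm}). Define $\theta$ from $a$ as in (\ref{eq-theta}), and let $\kappa_0=\max\theta$. As $\delta\downarrow0$, the numbers $a$ tend to $a_k$, so taking $k$ large and then $\delta$ small makes $\kappa_0<\kappa$ for any given $\kappa>\kappa^*$. For $x\sim y$, put
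\[
 m(x,y)=c(x,y)\,\theta(x,y),\qquad b(x,y)=\frac{c(x,y)}{1+a(y,x)},
\]
and let $m(x)$ and $b(x)$ be the sums of these over $y\sim x$. The sampler repeats two operations:
\begin{enumerate}
\item[1)] Take a step of the \emph{skeleton}, a chain on pairs of neighbours that uses the updates
\begin{equation}
 U_x(y,z)\ =\ \frac{b(x,y)\,b(x,z)}{b(x)\,m(x,y)},\qquad z\ne y,
\label{eq-skel}
\end{equation}
with the remaining probability given to $z=y$.
\item[2)] If this step goes from $x$ to $y$, carry it out by crossing that edge $K$ times, back and forth, and then staying at $y$ for $L$ more transitions. Here $(K-1)/2$ and $L$ are independent geometric variables on $\{0,1,2,\ldots\}$, with
\[
 E[K]=\kappa_0/\theta(x,y),\qquad E[L]=\kappa_0\,c(y,y)/m(y).
\]
\end{enumerate}
The extra moves in the second operation restore the required frequencies without erasing the skeleton's memory of where it came from. The state of the sampler is a pair of neighbours and a flag with three values (just crossed forward, just crossed back, or staying). Given $\kappa_0$, its transition probabilities depend only on the entries of $T$ within a fixed distance. Weighting non-backtracking moves using the Green function of the covering tree is an idea that also appears in spectral graph theory, for example in Anantharaman (2017).

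The proof gives an explicit bound. With $A=\max a(x,y)$ and $H=\max c(x,x)/m(x)$,
\begin{equation}
 V'\ \le\ \kappa_0\Big(\sqrt V+\big(A+(1+A)\sqrt H\big)\,\sigma\Big)^2+\,(2+2A+H)\,\sigma^2.
\label{eq-explicit}
\end{equation}
Neither $A$ nor $H$ involves the size of the state space or the mixing time.

For examples, note that any finite fixed point $a$ of (\ref{eq-rec}) equals $a_\infty$. Indeed, $0<a_\infty\le a$. If $t=\min a_\infty/a$ were less than one, the inequality $1+ta>t(1+a)$ and one step of the recursion would give $a_\infty>ta$ everywhere, a contradiction.

For the simple random walk on a $d$-regular graph with $d\ge3$, the fixed point is $a=1/(d-2)$, so $\kappa^*=1-2/d$. This is also the factor in (\ref{eq-main}). Neal's chain therefore gives the best guarantee of any local sampler, including those that avoid several past states.

When the transition probabilities are unequal, more memory can help. Suppose that each state has three edges, with probabilities $5/28$, $5/28$, and $18/28$, each edge having the same probability in both directions. The fixed point takes the values $2/3$, $2/3$, and $3$ on these edges, so $\kappa^*=3/7$. The best factor available from Theorem~2 is $9/14$.

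\section{Proof of the sharp form of Neal's theorem}\label{sec-proof2}

\subsection*{Claim (a):\ \ The bound $V'\le\kappa V$}

I start with an identity that will be needed again in Section~\ref{sec-proof3}, and so allow any symmetric weights $m(x,y)$, with each $U_x$ leaving $m(x,\cdot)$ invariant. For functions of pairs, let $\langle g,h\rangle=\sum m(x,y)g(x,y)h(x,y)$, and define
\[
 Sg(x,y)=g(y,x),\qquad Ug(x,y)=\sum_z U_x(y,z)\,g(x,z).
\]
The chain on pairs has transition operator $SU$, and $S$ preserves norms.

Suppose that $F$ is symmetric and $g-\lambda SUg=F$, where $0\le\lambda\le1$. With $h=\lambda Ug$, we have both $g-Sh=F$ and $Sg-h=F$. Subtracting these equations shows that $g+h$ is symmetric, and adding them shows that the symmetric part of $g-h$ is $F$. An inner product with $g+h$ depends only on the symmetric part of the other function, so
\begin{equation}
 \|g\|^2-\|h\|^2\ =\ \langle g+h,\ g-h\rangle\ =\ \langle g+h,\ w\rangle
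 \qquad\mbox{whenever $(w+Sw)/2=F$.}
\label{eq-key}
\end{equation}

Now take $m=c$ and $F(x,y)=(f(x)+f(y))/2$. Sums of $F$ and of $f$ along a path differ only by end terms, so they have the same asymptotic variance. Solve $\psi-T\psi=f$, and let
\begin{equation}
 w(x,y)\ =\ \psi(y)-T\psi(x).
\label{eq-w}
\end{equation}
The symmetric part of $w$ is $F$, and $\|w\|^2=\|\psi\|^2-\|T\psi\|^2=V$. Also, $\Pi w=0$, where $\Pi$ averages over the second component given the first. Note that $\Pi U=U\Pi=\Pi$.

For $\lambda<1$, let $V'_\lambda=\|g\|^2-\|h\|^2$ be the discounted variance in (\ref{eq-var}), and put $u=g-\Pi g$. Then
\[
 V'_\lambda\ =\ (1-\lambda^2)\|\Pi g\|^2+\|u\|^2-\lambda^2\|Uu\|^2\ \ge\ \|u\|^2-\lambda^2\|Uu\|^2.
\]
Averaging (\ref{eq-kappa}) over $x$, and then using the Cauchy--Schwarz inequality, gives
\[
 \|u+\lambda Uu\|\ \le\ \sqrt{\kappa(\|u\|^2-\|Uu\|^2)}+(1-\lambda)\|Uu\|
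 \ \le\ \sqrt{\kappa+\frac{1-\lambda}{1+\lambda}}\ \sqrt{\|u\|^2-\lambda^2\|Uu\|^2}.
\]
Since $\Pi w=0$, equation (\ref{eq-key}) says that $V'_\lambda=\langle u+\lambda Uu,\,w\rangle\le\|u+\lambda Uu\|\sqrt V$. Combining these inequalities,
\begin{equation}
 V'_\lambda\ \le\ \Big(\kappa+\frac{1-\lambda}{1+\lambda}\Big)\,V,
\label{eq-disc}
\end{equation}
and the claim follows on letting $\lambda\uparrow1$.

On a general state space, $\psi$ may not exist, but $w$ exists as an $L^2$ limit, with the same three properties, whenever $V$ is finite (Kipnis and Varadhan 1986). Inequality (\ref{eq-disc}) therefore holds there too.

\subsection*{Claim (b):\ \ Detailed balance is not needed}

Fix $x$, and write $U=U_x$ and $p(y)=T(x,y)$. On expanding, inequality (\ref{eq-kappa}) with $\kappa=(1-\eta)/(1+\eta)$ becomes
\begin{equation}
 \|Uu\|^2+(1+\eta)\langle u,Uu\rangle+\eta\|u\|^2\ \le\ 0,
\label{eq-disk}
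\end{equation}
which is the same as $\|Uu+\frac{1+\eta}2u\|\le\frac{1-\eta}2\|u\|$. On functions with mean zero, $U+\frac{1+\eta}2I$ agrees with the matrix
\[
 U^\circ(y,z)\ =\ U(y,z)-(1+\eta)\,p(z)+\tfrac{1+\eta}2\,I(y,z).
\]
The off-diagonal entries of $U^\circ$ are non-negative by hypothesis. Its diagonal entries are $U(y,y)-(1+\eta)(p(y)-\frac12)$, which is non-negative if $p(y)\le\frac12$. If $p(y)>\frac12$, invariance gives $p(y)\le p(y)U(y,y)+1-p(y)$. Hence $U(y,y)\ge2p(y)-1$, and the diagonal entry is again non-negative, since $\eta\le1$.

The rows of $U^\circ$ sum to $\frac{1-\eta}2$, and $pU^\circ=\frac{1-\eta}2p$. So $U^\circ$ is $\frac{1-\eta}2$ times a transition matrix that leaves $p$ invariant, and its norm is at most $\frac{1-\eta}2$, as required.

\subsection*{Claim (c):\ \ Liu's update has the smallest constant}

The denominator in (\ref{eq-liu}) is at most $1-p_x$. Claim (b) therefore applies to Liu's update with $\eta=p_x/(1-p_x)$, and gives $\kappa(U_x)\le1-2p_x$.

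Conversely, suppose that some update has $\kappa(U)=(1-\eta)/(1+\eta)$ with $0<\eta\le1$. Choose $y$ with $p(y)=p_x$, let $u$ be the indicator of $y$ minus $p_x$, and put
\[
 t\ =\ \frac{\langle u,Uu\rangle}{\|u\|^2}\ =\ \frac{U(y,y)-p_x}{1-p_x}\ \ge\ -\frac{p_x}{1-p_x}.
\]
Since $\|Uu\|^2\ge t^2\|u\|^2$, inequality (\ref{eq-disk}) gives $(t+1)(t+\eta)\le0$, so $t\le-\eta$. Hence $\eta\le p_x/(1-p_x)$, which says that $\kappa(U)\ge1-2p_x$.

\subsection*{Claim (d):\ \ The constant is the exact worst case}

By (a), we need only find chains that approach the bound. Take distinct integers $v_1,\ldots,v_d$ and a large prime $M$. Let the states be $(j,s)$, with $j\in\Z_M$ and $s=\pm1$, and let move $i$, made with probability $p_i$, go from $(j,s)$ to $(j+sv_i,\,-s)$. Each move is its own inverse, so the chain is reversible. It is irreducible because $v_1\ne v_2$ modulo $M$.

In the original chain, the labels $I_t$ of successive moves are independent. In the modified chain, they form a Markov chain with transition matrix $U$. In both cases, $(I_t,s_t)$ is an irreducible chain, and the change in $j$ is $\pm\sum_t(-1)^tv_{I_t}$. Let $\bar v$ be $v$ minus its mean. As $U$ is aperiodic, $\bar v=u+Uu$ for a unique $u$, which has mean zero. The variance of the change in $j$ grows at the rate $D=\|\bar v\|^2=\|u+Uu\|^2$ in the original chain, and at the rate
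\[
 D'\ =\ \sum_{t=-\infty}^\infty(-1)^t\langle\bar v,U^{|t|}\bar v\rangle
 \ =\ 2\langle\bar v,u\rangle-\|\bar v\|^2\ =\ \|u\|^2-\|Uu\|^2
\]
in the modified chain. If $D'>0$, Lemma~1 in the Appendix shows that for $f=\cos(2\pi j/M)$, the ratio $V'/V$ tends to $D/D'$ as $M\to\infty$.

As a quadratic form in $v$, the rate $D'$ is non-negative. It is not identically zero, since $U^nu\to0$ for $u$ with mean zero. The real vectors $v$ with $D'>0$ are therefore dense, and the supremum of $D/D'$ over them is $\kappa(U)$. By continuity and scaling, the supremum is the same over vectors of distinct integers.

\section{Proof that $\kappa^*$ is the best factor for local samplers}\label{sec-proof3}

\subsection*{Claim (a):\ \ The construction achieves the guarantee}

The numbers $a$, $\theta$, $\kappa_0$, $A$, and $H$ are unchanged on passing to a cover, and running the sampler on a cover is the same as constructing it there. So it is enough to show that the construction gives a sampler for $T$ that satisfies (\ref{eq-explicit}). The guarantee (\ref{eq-guar}) then follows because $\kappa_0<\kappa$. Sums over pairs in this part are over ordered pairs of neighbours.

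\subsection*{Step 1:\ \ The construction gives a sampler}

Condition (\ref{eq-adm}) says that $a(x,y)\,(b(x)-b(x,y))<c(x,y)$. If $b(x)>b(x,y)$, it follows that
\[
 \frac{b(x)}{b(x,y)\,(b(x)-b(x,y))}\ =\ \frac1{b(x,y)}+\frac1{b(x)-b(x,y)}
 \ >\ \frac{1+a(y,x)+a(x,y)}{c(x,y)}\ =\ \frac1{m(x,y)}.
\]
The probabilities in (\ref{eq-skel}) thus sum to less than one, as they do trivially if $x$ has only one neighbour. Every entry of every $U_x$ is therefore positive, and so the skeleton is irreducible. Each $U_x$ satisfies detailed balance with respect to $m(x,\cdot)$, so the skeleton has invariant distribution $m/\bar m$, where $\bar m=\sum m(x,y)$.

Per skeleton step, the mean number of moves from $x$ to $y$ is
\[
 \frac{m(x,y)}{\bar m}\Big(\frac{E[K]+1}2+\frac{E[K]-1}2\Big)\ =\ \frac{\kappa_0}{\bar m}\,c(x,y),
\]
the two terms coming from the skeleton steps $(x,y)$ and $(y,x)$. The mean number of self transitions at $y$ is likewise $(\kappa_0/\bar m)\,c(y,y)$. So a skeleton step takes $\kappa_0/\bar m$ transitions on average, and consecutive positions have the distribution $c$.

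\subsection*{Step 2:\ \ The skeleton behaves like a network of resistors}

Call a function $j$ of pairs \emph{balanced} if $\sum_y j(x,y)=0$ for every $x$. For any $g$, let $\bar g(x)=\sum_y b(x,y)g(x,y)/b(x)$. From (\ref{eq-skel}), the function $j=m\,(g-Ug)$ equals $b\,(g-\bar g)$. It is therefore balanced, and every balanced $j$ arises in this way, from $g=j/b$. Moreover,
\[
 g+Ug\ =\ 2\bar g+rj,\qquad\mbox{where}\quad
 r(x,y)\ =\ \frac2{b(x,y)}-\frac1{m(x,y)}\ =\ \frac{1+a(y,x)-a(x,y)}{c(x,y)}.
\]
Consequently, with norms weighted by $m$,
\[
 \E(j)\ :=\ \sum rj^2\ =\ \|g\|^2-\|Ug\|^2\ \ge\ 0.
\]
So $\E$ is a non-negative quadratic form on balanced functions, even if some values of $r$ are negative.

Let $j_0$ be balanced, and let $G=(j_0+Sj_0)/2m$, which is symmetric and has mean zero under $m$. Solve $g-SUg=G$, and define $j$ from $g$ as above. The asymptotic variance of $G$ along the skeleton is $W/\bar m$, where $W=\E(j)$. Applying (\ref{eq-key}) with $\lambda=1$ and $w=j_0/m$,
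\[
 W\ =\ \sum(g+Ug)\,j_0\ =\ \sum rjj_0\ \le\ \sqrt{W\,\E(j_0)}.
\]
Hence $W\le\E(j_0)$.

\subsection*{Step 3:\ \ The original chain supplies a balanced function}

Take $F$ and $w$ as in (\ref{eq-w}), let $\ell(x)=c(x,x)f(x)/m(x)$, and set
\[
 j_0(x,y)\ =\ c(x,y)\,w(x,y)+m(x,y)\,\ell(x).
\]
This is balanced, because $\Pi w=0$ and $w(x,x)=f(x)$. The corresponding symmetric function is
\[
 G(x,y)\ =\ F(x,y)/\theta(x,y)+(\ell(x)+\ell(y))/2.
\]
Write $|j|^2=\sum j^2/c$. Then $|cw|^2\le V$ and $|cF|\le\sigma$. Since $m\le c$, we also have $|m\ell|^2\le\sum_x m(x)\ell(x)^2\le H\sigma^2$. If $j^+$ and $j^-$ are the symmetric and antisymmetric parts of $j_0$, it follows that
\[
 |j^-|\ \le\ |j_0|\ \le\ \sqrt V+\sqrt H\,\sigma,\qquad |j^+|\ \le\ (1+\sqrt H)\,\sigma.
\]
The function $r-1/c$ is antisymmetric, and is bounded in absolute value by $A/c$. Therefore
\begin{equation}
 W\ \le\ \E(j_0)\ =\ |j_0|^2+2\sum(r-1/c)\,j^+j^-\ \le\ \big(|j_0|+A|j^+|\big)^2
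 \ \le\ \Big(\sqrt V+\big(A+(1+A)\sqrt H\big)\sigma\Big)^2.
\label{eq-W}
\end{equation}

\subsection*{Step 4:\ \ The extra moves add only a local term}

The sum of $F$ over the transitions that carry out the skeleton step $(x,y)$ is $Y=KF(x,y)+Lf(y)$. Its mean given this step is
\[
 \kappa_0\,G(x,y)+\kappa_0\,(\ell(y)-\ell(x))/2,
\]
in which the second term telescopes along the skeleton. Given the skeleton, the values of $Y$ are independent. Their asymptotic variance per skeleton step is therefore $[\,\kappa_0^2W+\sum m\,\Var(Y|x,y)\,]/\bar m$.

Cutting the run at the returns of the skeleton to one fixed pair gives independent, identically distributed blocks. From these, we see that the asymptotic variance per transition is found by dividing by the mean length of a step, $\kappa_0/\bar m$. So
\[
 V'\ =\ \kappa_0W+\frac1{\kappa_0}\sum m(x,y)\,\big[\Var(K)\,F(x,y)^2+\Var(L)\,f(y)^2\big].
\]
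Here $\Var(K)=E[K]^2-1\le(1+2A)\,\kappa_0/\theta(x,y)$, and $\Var(L)\le(1+H)\,E[L]$. The last term is thus at most $(2+2A+H)\sigma^2$. Together with (\ref{eq-W}), this proves (\ref{eq-explicit}).

\subsection*{Claim (b):\ \ No local sampler does better}

Fix a local sampler, and an edge $e$ with $\theta_\infty(e)=\kappa^*>\kappa\ge0$. Choose $\epsilon>0$ so that
\begin{equation}
 \kappa\,(1+\epsilon)\ <\ \kappa^*-2\epsilon.
\label{eq-eps}
\end{equation}
The plan is to count signed crossings of the copies of $e$ in a cover with no short cycles. We find a weighted count whose variance the sampler cannot make grow much faster than the original chain does, and then turn this count into a slowly varying function.

\subsection*{Step 1:\ \ Comparing rates of diffusion is enough}

Consider a cover in which each state has $N$ preimages. Orient $e$, and give its $N$ copies weights $\beta\in{\mathbb R}^N$, with Euclidean norm $|\beta|$. Regard $\beta$ as a function of transitions that is equal to the weight on a forward crossing, minus the weight on a backward crossing, and zero otherwise. In equilibrium, this function has mean zero and mean square $\|\beta\|^2=2c(e)|\beta|^2/N$, for both the original chain and the sampler.

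Let $B_n$ be the sum of $\beta$ over $n$ transitions. Define $Q(\beta)$ for the original chain, and $Q'(\beta)$ for the sampler, by
\[
 \frac N{2c(e)}\ \lim_{n\to\infty}\frac{E[B_n^2]}n.
\]
These are non-negative quadratic forms in $\beta$.

It is enough to find a cover and a $\beta$ with $Q(\beta)>\kappa\,Q'(\beta)$. For by continuity and scaling, we can then take $\beta$ to have integer entries. Form a further cover by adding a counter $J\in\Z_M$ that is incremented by $\beta$ at each transition. Since $Q(\beta)>0$, the sum of $\beta$ around some closed path is non-zero, so this cover is irreducible when $M$ is a large prime. The sampler, being local, is irreducible on it as well, and so $Q'(\beta)>0$ by Lemma~1. The same lemma shows that for $f=\cos(2\pi J/M)$, as $M\to\infty$ through primes,
\[
 \sigma^2=1/2,\qquad V\to\infty,\qquad V'/V\to Q(\beta)/Q'(\beta)>\kappa.
\]
This contradicts (\ref{eq-guar}).

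\subsection*{Step 2:\ \ The trace of $Q$ is nearly $N\kappa^*$ or more}

I first show that, if the graph of $T$ has $n_E$ edges,
\begin{equation}
 \sum_{\mbox{\scriptsize edges }e'}\theta_\infty(e')\ =\ n_E-|\X|.
\label{eq-sum}
\end{equation}
Define $b(x,y)$ and $b(x)$ as in Section~\ref{sec-const}, but using $a=a_\infty$. The fixed point equation gives
\[
 b(x)\ =\ c(x,y)\Big[\frac1{1+a(y,x)}+\frac1{a(x,y)}\Big]\qquad\mbox{for each $y\sim x$.}
\]
So $b(x)>0$ exactly when at least one of $a(x,y)$ and $a(y,x)$ is finite, and this condition is symmetric in $x$ and $y$. It holds on the edge $e$, and hence everywhere, by connectedness. The same formula now gives
\[
 \frac{b(x,y)}{b(x)}+\frac{b(y,x)}{b(y)}\ =\ 1-\theta_\infty(x,y),
\]
including when one of the two values of $a$ is infinite. Summed over edges, the left side is $|\X|$, which proves (\ref{eq-sum}).

In particular, the graph has a cycle. Because free groups are residually finite, it has covers whose girth (the length of the shortest cycle) is as large as we wish, and $N$ is then large too.

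For an edge $\tilde e$ of the cover, with conductance $\tilde c$, let $R$ be the effective resistance between its ends, and $R^-$ the same with $\tilde e$ removed. Put
\[
 \tau(\tilde e)\ =\ 1-\tilde cR\ =\ 1/(1+\tilde cR^-).
\]
For the original chain, the limit of $E[B_n^2]/n$ is the minimum over $\phi$ of $E[(\beta+\phi(X_1)-\phi(X_0))^2]$, since by reversibility the minimizing $\phi$ makes these terms martingale differences. It follows that $Q(\beta)\le|\beta|^2$. It also follows that $Q(\beta)=\tau(\tilde e)$ when $\beta$ is the unit vector for a copy $\tilde e$ of $e$, since the minimum of $\tilde c(1+t)^2+t^2/R^-$ over $t$ is $\tilde c\,\tau(\tilde e)$.

Choose $k$ so that $\sum_{e'}(\theta_k(e')-\theta_\infty(e'))\le\epsilon$, and suppose that the girth exceeds $2k+2$. If $\tilde e$ is a copy of $e'$, short together all states at distance $k$ or more from both of its ends. Rayleigh's principle then gives $\tau(\tilde e)\le\theta_k(e')$. By Foster's theorem, the sum of $\tau$ over all edges of the cover is $N(n_E-|\X|)+1$. Using (\ref{eq-sum}),
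\begin{equation}
 \tr\,Q\ \ge\ N(n_E-|\X|)-N\sum_{e'\ne e}\theta_k(e')\ \ge\ N(\kappa^*-\epsilon).
\label{eq-trQ}
\end{equation}

\subsection*{Step 3:\ \ In most directions, $Q'$ is determined by short runs}

The sampler may have very long correlations on a given cover. I deal with these by discarding a small fraction of the directions, in the spirit of L\"uck (1994).

Let the sampler for $T$ have $n_Z$ states, and let $P$ be its transition operator on the cover. Join two of the $Nn_Z$ states there if a transition is possible between them in either direction. This graph is connected, and has degrees at most $2n_Z$. Fix an integer $q\ge n_Z/\epsilon$, suppose that $N\ge q$, and take a maximal set ${\cal N}$ of states whose distances from each other exceed $2q$. The balls of radius $q$ around these states are disjoint, and each has at least $q$ members, so $|{\cal N}|\le\epsilon N$. Every state is within distance $2q$ of ${\cal N}$.

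If $g$ vanishes on ${\cal N}$, then $g(z)^2$ is at most $2q$ times the sum of the squared changes in $g$ along a shortest path from $z$ to ${\cal N}$. The number of these paths that use any one link is bounded in terms of $q$ and $n_Z$. The equilibrium probability of a state is at most $1/N$, and that of a possible transition is at least a constant times $1/N$. Hence there is a constant $C_1$, \emph{the same for all covers}, for which
\[
 \|g\|^2\ \le\ \tfrac12\,C_1\,E\big[(g(Z_1)-g(Z_0))^2\big]\ =\ C_1\langle g,\,g-Pg\rangle.
\]
So $\|g\|\le C_1\|g-Pg\|$, and the functions $g-Pg$ with $g$ vanishing on ${\cal N}$ form a subspace of codimension $|{\cal N}|$.

Let ${\cal H}$ be the set of $\beta\in{\mathbb R}^N$ for which the function $E[\,\beta\,|\,Z_0=z\,]$ lies in this subspace. The codimension of ${\cal H}$ is at most $\epsilon N$. For $\beta\in{\cal H}$, the corresponding $g$ has $\|g\|\le C_1\|\beta\|$, and $B_n+g(Z_n)-g(Z_0)$ is a martingale with stationary increments. The mean square of this martingale is exactly $n$ times the limit of $E[B_n^2]/n$. The triangle inequality therefore gives, for every $n$,
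\begin{equation}
 \sqrt{Q'(\beta)}\ \le\ \sqrt{Q'_n(\beta)}+\frac{2C_1|\beta|}{\sqrt n},
 \qquad\mbox{where}\quad Q'_n(\beta)=\frac N{2c(e)}\,\frac{E[B_n^2]}n.
\label{eq-short}
\end{equation}

\subsection*{Step 4:\ \ In a short run, no edge is crossed twice on net}

Choose $n$ so that $(1+2C_1/\sqrt n)^2\le1+\epsilon$. Now fix a cover with $N\ge q$ whose girth exceeds both $n$ and $2k+2$. The edges used in any $n$ transitions form a tree, so the net number of crossings of each copy of $e$ is $0$ or $\pm1$. The sum of the squares of these net numbers is therefore at most the total number of crossings, whose mean is $2c(e)n$. This says that $\tr\,Q'_n\le N$.

Applying (\ref{eq-short}) and Minkowski's inequality to an orthonormal basis of ${\cal H}$, we find that the trace of $Q'$ on ${\cal H}$ is at most $N(1+\epsilon)$. By (\ref{eq-trQ}) and the bound $Q(\beta)\le|\beta|^2$, the trace of $Q$ on ${\cal H}$ is at least $N(\kappa^*-2\epsilon)$. From (\ref{eq-eps}), $Q-\kappa Q'$ has positive trace on ${\cal H}$. It is therefore positive for some $\beta$, as Step~1 required.

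\subsection*{Claim (c):\ \ The additive term cannot be omitted}

Take the complete graph on four states, with unit edge weights, and attach a fifth state, $o$, to one of them by an edge of weight $\gamma$. Let $T$ choose edges in proportion to weight. On the new edge, $\theta_\infty=0$, and this edge contributes nothing to the limit of (\ref{eq-rec}) on the others. So $\kappa^*=1/3$, as for any 3-regular graph.

Let $\Delta(x,y)\in\Z^3$ be antisymmetric, equal to the three unit vectors on the three edges outside a spanning tree, and zero elsewhere. Adding a counter $J\in\Z_M^3$ that is incremented by $\Delta$ gives a cover. For a local sampler with transition matrix $P$, and $\alpha\in[-\pi,\pi]^3$, let $P_\alpha$ be obtained by multiplying each transition probability by $e^{i\alpha\cdot\Delta}$. Lemma~2 in the Appendix shows that
\begin{equation}
 \|(I-\lambda P_\alpha)^{-1}\|\ \le\ C_2/|\alpha|^2\qquad\mbox{for $\alpha\ne0$ and $1/2\le\lambda\le1$.}
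\label{eq-res}
\end{equation}
With $\chi$ the indicator that the position is $o$, define
\[
 \Psi'(\alpha)\ =\ 2\,\Re\langle\chi,(I-P_\alpha)^{-1}\chi\rangle-\pi(o),
\]
and define $\Psi(\alpha)$ in the same way for $T$, which is itself a local sampler.

When $\alpha\ne0$ lies in $(2\pi/M)\Z^3$, equation (\ref{eq-var}) shows that $\Psi'(\alpha)$ is the sum of the asymptotic variances of the real and imaginary parts of $\chi\,e^{i\alpha\cdot J}$. If (\ref{eq-guar}) holds with $C=0$, then $\Psi'\le\kappa\Psi$ at all such points, and so for all $\alpha\ne0$ by continuity.

Now average over $\alpha$. Since $|\alpha|^{-2}$ is integrable in three dimensions, (\ref{eq-res}) lets us expand $(I-\lambda P_\alpha)^{-1}$ in powers of $\lambda$, average, and then let $\lambda\uparrow1$. The average of $\Psi'$ is $\pi(o)(2\Gamma'-1)$, where $\Gamma'$ is the expected number of times $t\ge0$ at which the sampler, started at $o$, is at $o$ with the sum of $\Delta$ equal to zero. Counting only $t=0$ gives $\Gamma'\ge1$.

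For $T$, the corresponding number is $\Gamma=1+\gamma\Gamma_0/3$. Here $\Gamma_0$ is the expected number of visits to its starting point by the simple random walk on the $\Z^3$-cover of the complete graph, and $\gamma/3$ is the mean number of excursions to $o$ made on each such visit. That walk is three-dimensional, so $\Gamma_0$ is finite, and it does not depend on $\gamma$. We conclude that $1\le\kappa\,(1+2\gamma\Gamma_0/3)$, which is false when $\kappa<1$ and $\gamma$ is small.

\section{Conclusion}\label{sec-conc}

Avoiding backtracking multiplies asymptotic variance by at most $1-2p$, and no update of the previous state has a smaller constant. Allowing any finite memory changes the best local guarantee to $\kappa^*$, and three values of one extra variable are enough to approach it. Once $\kappa^*$ is positive, a local sampler can thus promise only a constant factor, however slowly the original chain mixes. Larger gains need something further, such as memory that grows with the state space, or knowledge of its short cycles. Persistent walks on lattices use the latter, and the lower bound does not limit them on the lattices for which they are designed.

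Two questions remain. I have not found the best factor for local samplers when no additive term is allowed. It lies between $\kappa^*$ and the factor in (\ref{eq-main}), so it is known for regular graphs, but Theorem~3(c) shows that it is not always $\kappa^*$. Also, the sampler of Section~\ref{sec-const} is not guaranteed to match the original chain on functions whose asymptotic variance is already small. I do not know whether $\kappa^*$ can always be approached while keeping $V'\le V$ for every function.

\section*{Appendix:\ \ Statements and proofs of lemmas}

The first lemma converts a rate of diffusion into the asymptotic variance of a slowly varying function. It is an instance of the spectral method of Nagaev (1957).

\medskip
{\em\noindent\textbf{Lemma 1:} Let $Z_t$ be a stationary, irreducible finite Markov chain, and let $\beta(z,z')$ be an integer-valued function of its transitions, with mean zero. Let $B_n=\sum_{t=1}^n\beta(Z_{t-1},Z_t)$ and $D=\lim E[B_n^2]/n$. Put $J_t=J_0+B_t$ modulo $M$, where $J_0$ is uniform and independent of the chain. If $D=0$, then $(Z_t,J_t)$ is reducible for every $M\ge2$. If $D>0$, then as $M\to\infty$, the asymptotic variance of $\cos(\omega J_t)$, with $\omega=2\pi/M$, is $(2+o(1))/(D\omega^2)$.}
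\medskip

\noindent\textbf{Proof:} Let $P$ be the transition matrix, and solve $g-Pg=E[\,\beta\,|\,Z_0=\cdot\,]$. Then $\xi(z,z')=\beta(z,z')+g(z')-g(z)$ has conditional mean zero given $z$, and $D=E[\xi^2]$. If $D=0$, then $\beta$ sums to zero around every possible closed path, so $(z,1)$ cannot be reached from $(z,0)$.

Suppose $D>0$, and let $P_\omega(z,z')=P(z,z')e^{i\omega\beta(z,z')}$. For $M\ge3$, the autocovariance of $\cos(\omega J_t)$ at lag $t\ge0$ is $\frac12\Re\langle1,P_\omega^t1\rangle$. The eigenvalue $1$ of $P$ is simple. For small $\omega$, the matrix $P_\omega$ therefore has one eigenvalue $\mu(\omega)$ near $1$, whose spectral projection tends to the projection onto constants, while its other eigenvalues stay away from $1$.

Conjugating $P_\omega$ by the diagonal matrix $e^{i\omega g}$ replaces $\beta$ by $\xi$. The conjugated matrix takes the constant function $1$ to $1-\frac12\omega^2E[\,\xi^2\,|\,Z_0=\cdot\,]+O(\omega^3)$. Its left eigenvector for $\mu(\omega)$ is within $O(\omega)$ of the invariant distribution, and applying this eigenvector gives $\mu(\omega)=1-\frac12D\omega^2+O(\omega^3)$. By (\ref{eq-var}), the asymptotic variance is
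\[
 \Re\langle1,(I-P_\omega)^{-1}1\rangle-\tfrac12\ =\ \Re\frac{1+o(1)}{1-\mu(\omega)}+O(1)\ =\ \frac{2+o(1)}{D\omega^2}.
\]

The second lemma justifies the averaging over $\alpha$ in the proof of Theorem~3(c), and uses the notation of that proof.

\medskip
{\em\noindent\textbf{Lemma 2:} For every local sampler for the five-state chain, there is a constant $C_2$ for which (\ref{eq-res}) holds.}
\medskip

\noindent\textbf{Proof:} Fix a state $z$ of the sampler. The sums of $\Delta$ around possible closed paths from $z$ generate $\Z^3$. If they did not, they would lie in a subgroup of some prime index $M$, and the sampler would be reducible on the cover with counter in $\Z_M^3$. Choose finitely many of these paths whose sums, $v_1,v_2,\ldots$, generate $\Z^3$.

For a complex function $\zeta$, let
\[
 {\cal D}\ =\ E\big[\,|\zeta(Z_0)-e^{i\alpha\cdot\Delta}\zeta(Z_1)|^2\big]\ =\ 2\,\Re\langle\zeta,(I-P_\alpha)\zeta\rangle.
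\]
Summing along the chosen paths gives $|\zeta(z)|\,|1-e^{i\alpha\cdot v_l}|=O(\sqrt{\cal D})$ for each $l$, with constants that do not depend on $\alpha$ or $\zeta$. The unit vectors are integer combinations of the $v_l$, so $|\zeta(z)|\,|\alpha|=O(\sqrt{\cal D})$. By irreducibility, $|\zeta(z')|\le|\zeta(z)|+O(\sqrt{\cal D})$ for every other state $z'$. Hence $|\alpha|^2\|\zeta\|^2\le C_2{\cal D}/4$ for some $C_2$. For $1/2\le\lambda\le1$, we then have
\[
 \Re\langle\zeta,(I-\lambda P_\alpha)\zeta\rangle\ =\ (1-\lambda)\|\zeta\|^2+\lambda{\cal D}/2\ \ge\ |\alpha|^2\|\zeta\|^2/C_2,
\]
which implies (\ref{eq-res}).

\section*{References}

\begin{description}
\itemsep 0pt

\item[] Alon, N., Benjamini, I., Lubetzky, E., and Sodin, S.\ (2007) ``Non-backtracking random walks mix faster'', \textit{Communications in Contemporary Mathematics}, vol.~9, pp.~585-603.

\item[] Anantharaman, N.\ (2017) ``Some relations between the spectra of simple and non-backtracking random walks'', arXiv:1703.03852.

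\item[] Andrieu, C.\ and Livingstone, S.\ (2021) ``Peskun--Tierney ordering for Markovian Monte Carlo: Beyond the reversible scenario'', \textit{Annals of Statistics}, vol.~49, pp.~1958-1981. See also arXiv:1906.06197.

\item[] Angluin, D.\ (1980) ``Local and global properties in networks of processors'', \textit{Proceedings of the 12th ACM Symposium on Theory of Computing}, pp.~82-93.

\item[] Apers, S., Sarlette, A., and Ticozzi, F.\ (2021) ``Characterizing limits and opportunities in speeding up Markov chain mixing'', \textit{Stochastic Processes and their Applications}, vol.~136, pp.~145-191.

\item[] Chen, F., Lov\'asz, L., and Pak, I.\ (1999) ``Lifting Markov chains to speed up mixing'', \textit{Proceedings of the 31st ACM Symposium on Theory of Computing}, pp.~275-281.

\item[] Diaconis, P.\ and Miclo, L.\ (2013) ``On the spectral analysis of second-order Markov chains'', \textit{Annales de la Facult\'e des Sciences de Toulouse}, vol.~22, pp.~573-621.

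\item[] Doshi, V., Hu, J., and Eun, D.~Y.\ (2023) ``Self-repellent random walks on general graphs: Achieving minimal sampling variance via nonlinear Markov chains'', arXiv:2305.05097.

\item[] Dubail, B.\ (2026) ``Flow Poincar\'e inequalities for non-reversible Markov chains and application to persistent Metropolis chains'', arXiv:2612.14512.

\item[] Eberle, A.\ and L\"orler, F.\ (2026) ``Relaxation times of non-reversible Markov processes'', arXiv:2607.10801.

\item[] Frigessi, A., Hwang, C.-R., and Younes, L.\ (1992) ``Optimal spectral structure of reversible stochastic matrices, Monte Carlo methods and the simulation of Markov random fields'', \textit{Annals of Applied Probability}, vol.~2, pp.~610-628.

\item[] Gagnon, P.\ and Maire, F.\ (2024) ``Theoretical guarantees for lifted samplers'', arXiv:2405.15952.

\item[] Kipnis, C.\ and Varadhan, S.~R.~S.\ (1986) ``Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions'', \textit{Communications in Mathematical Physics}, vol.~104, pp.~1-19.

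\item[] Lee, C.-H., Xu, X., and Eun, D.~Y.\ (2012) ``Beyond random walk and Metropolis-Hastings samplers: Why you should not backtrack for unbiased graph sampling'', arXiv:1204.4140.

\item[] Liu, J.~S.\ (1996) ``Peskun's theorem and a modified discrete-state Gibbs sampler'', \textit{Biometrika}, vol.~83, pp.~681-682.

\item[] L\"uck, W.\ (1994) ``Approximating $L^2$-invariants by their finite-dimensional analogues'', \textit{Geometric and Functional Analysis}, vol.~4, pp.~455-481.

\item[] Lyons, R.\ and Peres, Y.\ (2016) \textit{Probability on Trees and Networks}, Cambridge University Press.

\item[] Maire, F., Douc, R., and Olsson, J.\ (2014) ``Comparison of asymptotic variances of inhomogeneous Markov chains with application to Markov chain Monte Carlo methods'', \textit{Annals of Statistics}, vol.~42, pp.~1483-1510.

\item[] Nagaev, S.~V.\ (1957) ``Some limit theorems for stationary Markov chains'', \textit{Theory of Probability and its Applications}, vol.~2, pp.~378-406.

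\item[] Neal, R.~M.\ (2004) ``Improving asymptotic variance of MCMC estimators: Non-reversible chains are better'', Technical Report No.~0406, Department of Statistics, University of Toronto, arXiv:math/0407281.

\item[] Peskun, P.~H.\ (1973) ``Optimum Monte-Carlo sampling using Markov chains'', \textit{Biometrika}, vol.~60, pp.~607-612.

\end{description}

\end{document}
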